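\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\e}{\epsilon}
\newcommand{\dl}{\delta}
\newcommand{\R}{\mathbb R}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bh}{\mathbf h}
\newcommand{\bq}{\mathbf q}
\newcommand{\BA}{\mathbf A}
\newcommand{\BB}{\mathbf B}
\newcommand{\BH}{\mathbf H}
\newcommand{\BJ}{\mathbf J}
\newcommand{\BQ}{\mathbf Q}
\newcommand{\BT}{\mathbf T}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\centerline{\bf DIRICHLET EIGENVALUES OF A NARROW STRIP:}
\centerline{\bf A SHORT VARIATIONAL PROOF}
\vskip0.5cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}\label{intro}

In a thin domain of variable width, the low Dirichlet eigenfunctions
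concentrate where the width is largest. Friedlander and Solomyak
\cite{FS} studied this effect for a planar strip with a single widest
cross-section, and found two terms in the asymptotics of each
eigenvalue. Their proof has two stages. They first split off the lowest
mode of each cross-section and estimate the off-diagonal part of the
quadratic form. They then pass to the limit in a family of ordinary
differential operators, using a dominated convergence theorem for
compact operators.

The first stage was put in an abstract form in \cite{FS2}, and a general
theory of such reductions was developed by Krej\v ci\v r\'\i k, Raymond,
Royer and Siegl \cite{KRRS}. For smooth profiles, Borisov and Freitas
\cite{BF} constructed further terms of the expansion. Pettersson \cite{P}
treated a quadratic extremum, with oscillating boundaries allowed, by
two-scale convergence. Two works on related problems are closer to ours
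in method. Krej\v ci\v r\'\i k \cite{K} applied the min-max principle to
a curved strip of constant width with mixed boundary conditions. Dauge and
Raymond \cite{DR} analyzed thin triangles by mapping them onto a rectangle,
proving Agmon estimates, and using the projections of the eigenfunctions
onto a fixed transverse mode as trial functions.

Here we obtain the asymptotics of \cite{FS} directly from the min-max
principle. We do not straighten the domain. Instead, we extend
functions by zero to the circumscribed straight strip, and project them
onto the lowest transverse mode of \emph{that} strip. This projection
commutes with the longitudinal derivative, so no off-diagonal terms
arise. One explicit cut-off function then takes us to the limiting
operator. No intermediate operator, limit theorem for operators, or decay
estimate for eigenfunctions is needed.

\vskip0.2cm
Let $I=[-a,b]$ with $a,b>0$, and let $h$ be a positive continuous
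function on $I$ with the following properties.

({\it i}) $h(x)<M:=h(0)$ for all $x\ne0$.

({\it ii}) For some $m\ge1$ and $c_\pm>0$,
\[ h(x)=M-c_\pm|x|^m+O(|x|^{m+1}),\qquad x\to\pm0.\]
Denote by $\Delta_\e$ the positive Dirichlet Laplacian in
\[ \Omega_\e=\{(x,y):\ -a<x<b,\ 0<y<\e h(x)\},\]
and by $\lambda_j(\e)$ its eigenvalues, in increasing order and counted
with multiplicities. The limiting operator acts on $L^2(\R)$:
\[ \BH=-\frac{d^2}{dt^2}+q(t),\qquad
q(t)=2\pi^2M^{-3}c_\pm|t|^m\quad\text{for }\pm t\ge0.\]
It is positive definite, with discrete spectrum $\mu_1<\mu_2<\dots$.

\begin{thm}\label{t1}
Let $\alpha=2/(m+2)$ and
\[\Lambda_j(\e)=\e^{2\alpha}\Bigl(\lambda_j(\e)-\frac{\pi^2}{M^2\e^2}\Bigr).\]
Then $\Lambda_j(\e)\to\mu_j$ as $\e\to0$, for every $j$. Moreover,
\begin{equation}\label{main}
|\Lambda_j(\e)^{-1}-\mu_j^{-1}|\le C\e^\alpha,\qquad j\ge1,\quad 0<\e\le1,
\end{equation}
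where $C$ depends only on $h$.
\end{thm}

The convergence is the main theorem of \cite{FS} (theorem 1.1 there), where
$h$ is also required to be $C^1$ on $I\setminus\{0\}$. The removal of
this requirement and the estimate \eqref{main} come at no extra cost.

\vskip0.2cm
The same inequalities give short proofs of the two operator theorems of
\cite{FS}, although theorem \ref{t1} no longer depends on them. Their
statements involve $h'$, and for them we assume that $h$ is Lipschitz.
Boundedness of $h'$ is used in \cite{FS} as well; see remark 2 in section
\ref{rem}. For $\ell>0$ put
\[ e_\ell(s)=\sqrt{2/\ell}\,\sin(\pi s/\ell),\qquad 0<s<\ell.\]
The isometry $\chi\mapsto\chi(x)e_{\e h(x)}(y)$ identifies $L^2(I)$ with
a subspace of $L^2(\Omega_\e)$. On $L^2(I)$ consider the operator
\[ \BQ_\e=-\frac{d^2}{dx^2}+\frac{\pi^2}{\e^2}
\Bigl(\frac1{h^2}-\frac1{M^2}\Bigr)+\kappa\,\frac{h'^2}{h^2},
\qquad \kappa=\frac{\pi^2}3+\frac14,\]
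with the Dirichlet conditions. The dilation $x=\e^\alpha t$ turns
$\e^{2\alpha}\BQ_\e$ into an operator $\wh\BQ_\e$ on the subspace
$L^2(-a\e^{-\alpha},b\e^{-\alpha})$ of $L^2(\R)$. The symbol
$\oplus\,\mathbf 0$ means that an operator is extended by zero to the
orthogonal complement of the subspace on which it acts.

\begin{thm}\label{t2}
If $h$ is Lipschitz, then for $0<\e\le1$
\[\Bigl\|\Bigl(\Delta_\e-\frac{\pi^2}{M^2\e^2}\Bigr)^{-1}
-\BQ_\e^{-1}\oplus\mathbf0\Bigr\|\le C\e^{3\alpha}.\]
\end{thm}

\begin{thm}\label{t3}
If $h$ is Lipschitz, then for $0<\e\le1$
\[\|\wh\BQ_\e^{-1}\oplus\mathbf0-\BH^{-1}\|\le C\e^{\alpha/2}.\]
\end{thm}

These are theorems 1.2 and 1.3 of \cite{FS}; the latter is stated there
without a rate.

Sections \ref{prel} and \ref{pf1} contain the whole proof of theorem
\ref{t1}. The scaling, the use of the transverse spectral gap, and the
trial functions of the form $w(t)e_{\ell(t)}(s)$ are taken from
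\cite{FS}. Everything we need about them is proved below. Sections
\ref{pf2} and \ref{pf3} are devoted to theorems \ref{t2} and \ref{t3}.
In section \ref{rem} we allow $h$ to vanish at the ends of $I$.

\section{Scaling and two lemmas}\label{prel}

All functions are real-valued, $\|\cdot\|$ is the $L^2$-norm, and $C$
denotes positive constants that depend only on $h$. Put
$\dl=\e^\alpha\le1$, so that $\e^2=\dl^{m+2}$. The substitution $x=\dl t$,
$y=\e s$ takes $\Omega_\e$ to
\[\omega=\{(t,s):\ t\in I_\dl,\ 0<s<h(\dl t)\},\qquad
I_\dl=(-a/\dl,\,b/\dl).\]
The numbers $\Lambda_j(\e)$ are thus the eigenvalues of the operator $\BA$
on $L^2(\omega)$ with the quadratic form
\[\ba[\psi]=\|\psi_t\|^2+\dl^{-m}\int_\omega
\Bigl(\psi_s^2-\frac{\pi^2}{M^2}\psi^2\Bigr)dt\,ds,
\qquad\psi\in H^1_0(\omega).\]
We shall compare $\ba$ with the quadratic form of $\BH$,
\[\bh[u]=\int_\R(u'^2+qu^2)\,dt,\qquad
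\dom\bh=\{u\in H^1(\R):\ qu^2\in L^1(\R)\}.\]

Let $V=\pi^2(h^{-2}-M^{-2})$. By ({\it ii}), $V(x)=q(x)(1+O(|x|))$ as
$x\to0$. Hence we can fix $K>\max(1/a,1/b)$ such that
$|V(x)-q(x)|\le K|x|q(x)$ for $|x|\le1/K$. By ({\it i}) and continuity,
we also have $q\le CV$ on $I$. Set
\[V_\dl(t)=\dl^{-m}V(\dl t),\qquad \zeta(t)=\max(1-K\dl|t|,\,0),\qquad
q^+(t)=(1+K\dl|t|)\,q(t).\]
Since $q(\dl t)=\dl^mq(t)$, we have $\zeta q\le V_\dl\le q^+$ on
$\supp\zeta\subset I_\dl$. Consequently,
\begin{equation}\label{pot}
q\le CV_\dl,\qquad \zeta^2q\le V_\dl,\qquad
\zeta^2V_\dl\le\zeta^2q^+\le q\qquad\text{on }I_\dl.
\end{equation}
So, multiplying a function by $\zeta$ allows us to replace either of the
potentials $V_\dl$, $q$ by the other. The first lemma shows that this
multiplication costs only $O(\dl)$.

\begin{lem}\label{cut}
For $u\in\dom\bh$,
\[\|(\zeta u)'\|^2\le\|u'\|^2+C\dl\,\bh[u],\qquad
\|u\|^2\le\|\zeta u\|^2+C\dl\,\bh[u].\]
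\end{lem}

\begin{proof}
We have $|(\zeta u)'|\le|u'|+K\dl|u|$ and, because $m\ge1$,
\[1-\zeta^2\le2K\dl|t|\le C\dl(1+q).\]
It remains to integrate and to use $\|u\|^2\le\mu_1^{-1}\bh[u]$.
\end{proof}

The second lemma is a standard form of the min-max principle; compare
Exner and Post \cite{EP}.

\begin{lem}\label{mm}
Let $\BB_1,\BB_2$ be positive definite self-adjoint operators with
discrete spectra in infinite-dimensional Hilbert spaces, and let
$\bb_1,\bb_2$ be their quadratic forms. Suppose that a linear map
$\BT:\dom\bb_1\to\dom\bb_2$ satisfies, with some $\eta\ge0$,
\[\bb_2[\BT f]\le(1+\eta)\bb_1[f],\qquad
\|f\|^2\le\|\BT f\|^2+\eta\,\bb_1[f].\]
Then $\lambda_j(\BB_1)^{-1}\le(1+\eta)\lambda_j(\BB_2)^{-1}+\eta$ for all $j$.
\end{lem}

\begin{proof}
We may assume that $\gamma:=\lambda_j(\BB_1)^{-1}-\eta>0$. On the span of
the first $j$ eigenvectors of $\BB_1$ we have
\[\|\BT f\|^2\ge\gamma\,\bb_1[f]\ge\gamma(1+\eta)^{-1}\bb_2[\BT f].\]
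By the first inequality, the image of this span has dimension $j$. The
min-max principle gives $\lambda_j(\BB_2)\le(1+\eta)/\gamma$.
\end{proof}

\section{Proof of theorem \ref{t1}}\label{pf1}

We apply lemma \ref{mm} once in each direction.

\subsection{Lower bound}
Let $0<\ell\le M$ and $\phi\in H^1_0(0,\ell)$. The first two Dirichlet
eigenvalues of $(0,\ell)$ are $\pi^2/\ell^2$ and $4\pi^2/\ell^2$, so
expansion in the sine series gives
\begin{equation}\label{gap}
\|\phi'\|^2-\frac{\pi^2}{M^2}\|\phi\|^2\ge
\Bigl(\frac{\pi^2}{\ell^2}-\frac{\pi^2}{M^2}\Bigr)\|\phi\|^2
+\frac{3\pi^2}{M^2}\bigl(\|\phi\|^2-(\phi,e_\ell)^2\bigr).
\end{equation}
Both terms on the right are non-negative.

Extend $\psi\in H^1_0(\omega)$ by zero to the strip $\R\times(0,M)$, and put
\[u(t)=\int_0^M\psi(t,s)\,e_M(s)\,ds.\]
Then $u\in H^1(\R)$, $u=0$ outside $I_\dl$, and
$u(t)^2\le\int\psi(t,s)^2ds$. Since $e_M$ does not depend on $t$, we also
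have $\|u'\|\le\|\psi_t\|$. For almost every $t\in I_\dl$ the function
$\psi(t,\cdot)$ belongs to $H^1_0(0,h(\dl t))$, and hence also to
$H^1_0(0,M)$. Therefore \eqref{gap} applies to it \emph{both} with
$\ell=h(\dl t)$ and with $\ell=M$. Integrating in $t$, we obtain,
respectively,
\begin{gather}
\ba[\psi]\ge\|\psi_t\|^2+\int_\omega V_\dl\psi^2\,dt\,ds
\ge\|u'\|^2+\int_{I_\dl}V_\dl u^2\,dt,\label{low1}\\
\ba[\psi]\ge3\pi^2M^{-2}\dl^{-m}\bigl(\|\psi\|^2-\|u\|^2\bigr).\label{low2}
\end{gather}
By \eqref{low1} and \eqref{pot}, $\bh[u]\le C\ba[\psi]$. Together with
\eqref{low2}, this shows that $\BA$ is positive definite, uniformly in $\dl$:
\begin{equation}\label{pos}
\|\psi\|^2\le C\ba[\psi].
\end{equation}
Now lemma \ref{cut}, the inequality $\zeta^2q\le V_\dl$, and
\eqref{low1}, \eqref{low2} give
\begin{gather*}
\bh[\zeta u]\le\|u'\|^2+\int_{I_\dl}V_\dl u^2\,dt+C\dl\,\bh[u]
\le(1+C\dl)\,\ba[\psi],\\
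\|\psi\|^2\le\|u\|^2+C\dl^m\ba[\psi]\le\|\zeta u\|^2+C\dl\,\ba[\psi].
\end{gather*}
By lemma \ref{mm}, applied to the map $\psi\mapsto\zeta u$,
\begin{equation}\label{one}
\Lambda_j(\e)^{-1}\le(1+C\dl)\mu_j^{-1}+C\dl.
\end{equation}

\subsection{Upper bound}
Let $\ell(t)$ be a positive Lipschitz function on a segment
$S\subset\overline{I_\dl}$, such that $\ell(t)\le h(\dl t)$. For
$w\in H^1_0(S)$, the function $\psi=w(t)e_{\ell(t)}(s)$ vanishes on the
boundary of the domain $\{t\in S,\ 0<s<\ell(t)\}$. Its extension by zero
lies in $H^1_0(\omega)$, and $\|\psi\|=\|w\|$. With $\theta=\pi s/\ell$ we
have
\[\partial_\ell e_\ell=-\ell^{-1}\sqrt{2/\ell}\,
\bigl(\tfrac12\sin\theta+\theta\cos\theta\bigr),\]
whence $(\partial_\ell e_\ell,e_\ell)=0$ and
$\|\partial_\ell e_\ell\|^2=\kappa/\ell^2$ in $L^2(0,\ell)$. Since
$\psi_t=w'e_\ell+w\ell'\partial_\ell e_\ell$, it follows that
\begin{equation}\label{id}
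\ba[we_\ell]=\int_S\Bigl(w'^2+\frac{\pi^2}{\dl^m}
\Bigl(\frac1{\ell^2}-\frac1{M^2}\Bigr)w^2
+\kappa\,\frac{\ell'^2}{\ell^2}\,w^2\Bigr)dt.
\end{equation}

Take $S=\supp\zeta$, and define $\ell$ by the equation
$\pi^2\dl^{-m}(\ell^{-2}-M^{-2})=q^+$. In other words,
\[\ell(t)=g(\dl t),\qquad
g(x)=\bigl(M^{-2}+\pi^{-2}(1+K|x|)q(x)\bigr)^{-1/2}.\]
The inequality $V_\dl\le q^+$ on $S$ means that $\ell(t)\le h(\dl t)$. The
function $g$ is positive and Lipschitz on $[-1/K,1/K]$, so
$|\ell'/\ell|\le C\dl$. For $u\in\dom\bh$ put $\psi=\zeta u\,e_\ell$. By
\eqref{id}, the inequality $\zeta^2q^+\le q$, and lemma \ref{cut},
\begin{gather*}
\ba[\psi]\le\|(\zeta u)'\|^2+\int_\R qu^2\,dt+C\dl^2\|u\|^2
\le(1+C\dl)\,\bh[u],\\
\|u\|^2\le\|\psi\|^2+C\dl\,\bh[u].
\end{gather*}
By lemma \ref{mm}, applied to the map $u\mapsto\psi$,
\begin{equation}\label{two}
\mu_j^{-1}\le(1+C\dl)\Lambda_j(\e)^{-1}+C\dl.
\end{equation}

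The numbers $\mu_j^{-1}$ and $\Lambda_j(\e)^{-1}$ are bounded uniformly in
$j$ and $\e$, see \eqref{pos}. Hence \eqref{one} and \eqref{two} imply
\eqref{main}, and theorem \ref{t1} is proved.\qed

\section{Proof of theorem \ref{t2}}\label{pf2}

If $\BB$ is a positive definite operator with the quadratic form $\bb$,
then completing the square gives
\begin{equation}\label{var}
(\BB^{-1}f,f)=\max_{\phi\in\dom\bb}\bigl(2(f,\phi)-\bb[\phi]\bigr).
\end{equation}
The maximum is attained at $\phi=\BB^{-1}f$, and for this $\phi$ we have
$\bb[\phi]\le\|\BB^{-1}\|\,\|f\|^2$.

From now on $h$ is Lipschitz, $\ell(t)=h(\dl t)$, and
$v=\kappa\ell'^2/\ell^2$, so that $v\le C\dl^2$. The quadratic form of
$\wh\BQ_\e$ is
\[\bq[u]=\int_{I_\dl}\bigl(u'^2+(V_\dl+v)u^2\bigr)dt,\qquad
u\in H^1_0(I_\dl).\]
Let $\BJ u=ue_\ell$; this is an isometry of $L^2(I_\dl)$ into
$L^2(\omega)$. In the variables $t,s$ the theorem says that
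$\|\BA^{-1}-\BJ\wh\BQ_\e^{-1}\BJ^*\|\le C\dl$. By \eqref{id},
$\ba[\BJ u]=\bq[u]$. Restricting the maximum in \eqref{var} to the
functions $\BJ u$, we find that $\BA^{-1}\ge\BJ\wh\BQ_\e^{-1}\BJ^*$.

For an estimate from above, let $\psi\in C_0^\infty(\omega)$ and
$u=\BJ^*\psi=\int_0^\ell\psi e_\ell\,ds$. Then
$u'=\int_0^\ell(\psi_te_\ell+\ell'\psi\,\partial_\ell e_\ell)\,ds$, so
$\|u'\|\le\|\psi_t\|+\|v^{1/2}\psi\|$. By \eqref{pos},
\begin{equation}\label{vb}
\|v^{1/2}u\|^2\le\|v^{1/2}\psi\|^2\le C\dl^2\ba[\psi].
\end{equation}
Since $\|\psi_t\|^2\le\ba[\psi]$, we get
\[\|u'\|^2+\|v^{1/2}u\|^2\le\|\psi_t\|^2+C\dl\,\ba[\psi].\]
Put $r=\|\psi-\BJ u\|$ and $p=3\pi^2M^{-2}\dl^{-m}$. Keeping both terms in
\eqref{gap}, we have
\[\int_{I_\dl}V_\dl u^2\,dt+pr^2\le\ba[\psi]-\|\psi_t\|^2.\]
The sum of the last two inequalities is
\[\bq[u]+pr^2\le(1+C\dl)\,\ba[\psi].\]
As $\bq$ is closed, this extends to all $\psi\in H^1_0(\omega)$. Take
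$\psi=\BA^{-1}f$ with $\|f\|=1$. Then $\ba[\psi]\le C$, and by \eqref{var}
\begin{align*}
(\BA^{-1}f,f)=2(f,\psi)-\ba[\psi]
&\le\bigl(2(\BJ^*f,u)-\bq[u]\bigr)+(2r-pr^2)+C\dl\\
&\le(\BJ\wh\BQ_\e^{-1}\BJ^*f,f)+p^{-1}+C\dl.
\end{align*}
It remains to note that $p^{-1}\le C\dl$.\qed

\section{Proof of theorem \ref{t3}}\label{pf3}

Extend the functions from $\dom\bq$ by zero to $\R$. By \eqref{pot},
$\bh[u]\le C\bq[u]$ for such functions; in particular,
$\|\wh\BQ_\e^{-1}\|\le C$. Let $\bb_1,\bb_2$ be the forms $\bh,\bq$, taken
in either order. Let $\mathbf R_1,\mathbf R_2$ be the operators
$\BH^{-1}$, $\wh\BQ_\e^{-1}\oplus\mathbf0$, taken in the same order.
Multiplication by $\zeta$ maps $\dom\bb_1$ into $\dom\bb_2$. Lemma
\ref{cut}, together with \eqref{pot} and the bound $v\le C\dl^2$, gives
\[\bb_2[\zeta u]\le(1+C\dl)\bb_1[u],\qquad
\|u-\zeta u\|^2\le\|u\|^2-\|\zeta u\|^2\le C\dl\,\bb_1[u].\]
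Take $u=\mathbf R_1f$ with $\|f\|=1$. Then $\bb_1[u]\le C$, and by
\eqref{var}
\begin{align*}
(\mathbf R_2f,f)&\ge2(f,\zeta u)-\bb_2[\zeta u]\\
&\ge2(f,u)-\bb_1[u]-C\dl^{1/2}=(\mathbf R_1f,f)-C\dl^{1/2}.
\end{align*}
Both orders are allowed, so $\|\mathbf R_1-\mathbf R_2\|\le C\dl^{1/2}$.\qed

\section{Remarks on extensions}\label{rem}

{\bf 1.} Suppose that $h$ is positive on $(-a,b)$ but may vanish at the
endpoints. The proof of theorem \ref{t1} applies without change. For the
convergence of eigenvalues this extension is known \cite[section 6]{FS}.
Whether the two operator theorems survive was left open there.

They do if $h$ is Lipschitz and $\BQ_\e$ is defined by closing its form from
$C_0^\infty(-a,b)$. Indeed, the identity $\ba[\BJ u]=\bq[u]$ follows from
\eqref{id} by closure. The bound $v\le C\dl^2$ still holds on $\supp\zeta$,
which is all that section \ref{pf3} requires. In section \ref{pf2} this
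bound was used only to obtain \eqref{vb}. Now we have instead
\[v\le C\dl^2\ell^{-2}=C\dl^2(M^{-2}+\pi^{-2}\dl^mV_\dl)
\le C\dl^2(1+V_\dl),\]
and \eqref{vb} follows from \eqref{low1} and \eqref{pos}.

\vskip0.2cm
{\bf 2.} In theorems \ref{t2} and \ref{t3}, some control of $h'$ near the
origin is needed even to define $\BQ_\e$ by its form on $H^1_0(I)$. On a
short segment $I$, the function $h(x)=1-x^2+x^3\sin(x^{-3})$ satisfies
({\it i}) and ({\it ii}) and is $C^1$ on $I\setminus\{0\}$. However, $h'^2$
is not integrable at zero, so the form is infinite on every $\chi$ with
$\chi(0)\ne0$. Theorem \ref{t1} covers such profiles too, because its proof
never differentiates $h$.

\begin{thebibliography}{KRRS}

\bibitem[BF]{BF} D. Borisov and P. Freitas, \emph{Singular asymptotic
expansions for Dirichlet eigenvalues and eigenfunctions of the Laplacian on
thin planar domains}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire
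{\bf 26} (2009), 547--560.

\bibitem[DR]{DR} M. Dauge and N. Raymond, \emph{Plane waveguides with
corners in the small angle limit}, J. Math. Phys. {\bf 53} (2012), 123529;
arXiv:1201.6471.

\bibitem[EP]{EP} P. Exner and O. Post, \emph{Convergence of spectra of
graph-like thin manifolds}, J. Geom. Phys. {\bf 54} (2005), 77--115.

\bibitem[FS]{FS} L. Friedlander and M. Solomyak, \emph{On the spectrum of
the Dirichlet Laplacian in a narrow strip}, Israel J. Math. {\bf 170}
(2009), 337--354; arXiv:0705.4058.

\bibitem[FS2]{FS2} L. Friedlander and M. Solomyak, \emph{On the spectrum of
the Dirichlet Laplacian in a narrow strip, II}, arXiv:0710.1886.

\bibitem[K]{K} D. Krej\v ci\v r\'\i k, \emph{Spectrum of the Laplacian in a
narrow curved strip with combined Dirichlet and Neumann boundary
conditions}, ESAIM Control Optim. Calc. Var. {\bf 15} (2009), 555--568;
arXiv:0803.0937.

\bibitem[KRRS]{KRRS} D. Krej\v ci\v r\'\i k, N. Raymond, J. Royer and
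P. Siegl, \emph{Reduction of dimension as a consequence of norm-resolvent
convergence and applications}, Mathematika {\bf 64} (2018), 406--429;
arXiv:1701.08819.

\bibitem[P]{P} K. Pettersson, \emph{Localization of eigenfunctions in a thin
domain with locally periodic oscillating boundary}, arXiv:2004.07023.

\end{thebibliography}
\end{document}
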